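# The sharp integrability threshold for Bass martingales and the martingale Benamou–Brenier problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the martingale Benamou–Brenier problem on $\mathbb R^d$ has a unique optimizer, which is a Bass martingale on each irreducible cell, as soon as the terminal law integrates $|y|\sqrt{\log(e+|y|)}$. For $d\ge2$ this condition is sharp: under any weaker moment condition there is an irreducible pair joined by no Bass martingale at all. In particular, first moments do not suffice, although they do on the line. The positive result follows from a structure theorem that assumes only finiteness of the value and allows any absolutely continuous integrable reference law.

## 1. Introduction

Throughout, $\mu\le_c\nu$ are probability measures on $\mathbb R^d$ in convex order with finite first moments. We write $\mathcal M(\mu,\nu)$ for the set of martingale couplings. The pair is *irreducible* if, whenever $\mu(A)\nu(A')>0$, some $\pi\in\mathcal M(\mu,\nu)$ charges $A\times A'$.

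Backhoff-Veraguas, Beiglböck, Huesmann and Källblad [BBHK] introduced the problem
$$
\sup\Big\{\mathbb E\int_0^1\operatorname{tr}\sigma_t\,dt:\ M_t=M_0+\int_0^t\sigma_s\,dB_s\text{ is a martingale},\ M_0\sim\mu,\ M_1\sim\nu\Big\}.\tag{MBB}
$$
We require $\mathbb E\int_0^1(\operatorname{tr}\sigma_t)^-dt<\infty$, so that the objective is defined. This is automatic under second moments.

Let $q$ be an absolutely continuous probability measure on $\mathbb R^d$. A *$q$-Bass martingale* from $\mu$ to $\nu$ (cf. [T]) is a pair $X\sim\mu$, $Y\sim\nu$ with
$$
Y=\nabla v(A+Z),\qquad X=\mathbb E[Y\mid A].
$$
Here $Z\sim q$ is independent of the random vector $A$, and $v:\mathbb R^d\to(-\infty,\infty]$ is convex, lower semicontinuous (lsc), and a.s. differentiable at $A+Z$.

When $q$ is the standard Gaussian law $\gamma$, we say *Bass martingale*. Then $X$ and $Y$ are the endpoints of $M_t=\mathbb E[\nabla v(B_1)\mid B_t]$ with $B_0=A$, the "standard stretched Brownian motion" of [BBHK].

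### Previous results

* Under second moments, [BBHK] prove that (MBB) has a unique optimizer. They establish its cellwise Bass structure for $d=1$, and for $d=2$ with $\nu$ absolutely continuous.
* Under second moments and for all $d$, Backhoff-Veraguas, Beiglböck, Schachermayer and Tschiderer [BBST] show that the optimizer of an irreducible pair is a Bass martingale. Schachermayer and Tschiderer [ST] obtain the cellwise statement for general pairs.
* Hasenbichler, Joseph, Loeper, Obłój and Pammer [HJLOP] prove existence of an optimizer and of a Bass martingale for irreducible pairs with moments of some order $p>1$. To my knowledge this is the weakest moment assumption known for $d\ge2$.
* For $d=1$, Acciaio and Marini [AM, Theorem 1.1] construct $q$-Bass martingales for all irreducible pairs with first moments and all absolutely continuous $q$.
* For general $d$, Marini [M, Theorem 4.3] constructs them for integrable reference laws, which may depend on the state. He assumes that the pair is irreducible, that both marginals have compact support, and that $\operatorname{supp}\mu\subset\operatorname{int}\operatorname{co}\operatorname{supp}\nu$.
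* Beiglböck, Hasenbichler and Pammer [BHP] show that for $d\ge2$ a Bass martingale need not be optimal. So the structure theorems have no general converse.

### New results

We use the following theorem of De March and Touzi [DT, Theorem 2.1], which holds under first moments.

> There is $\hat\pi\in\mathcal M(\mu,\nu)$, with a kernel $(\hat\pi_x)$, such that the sets $I(x)=\operatorname{ri}\overline{\operatorname{co}}\operatorname{supp}\hat\pi_x$ form a measurable partition of $\mathbb R^d$ with $x\in I(x)$. Every $\pi\in\mathcal M(\mu,\nu)$ satisfies $\pi_x(\overline{I(x)})=1$ for $\mu$-a.e. $x$.

The sets $I(x)$ are called *cells*.

Call a triple $(X,Z,Y)$ *admissible* if $(X,Z)\sim\mu\otimes q$, $Y\sim\nu$ and $\mathbb E[Y\mid X]=X$. For $q$ with a first moment, put
$$
V=\sup\{\mathbb E[Y\cdot Z]:\ (X,Z,Y)\text{ admissible},\ Y\cdot Z\in L^1\}\in(-\infty,\infty].
$$
For $q=\gamma$ this is the static form of (MBB). By gluing, countably many admissible triples can always be realized with the same $(X,Z)$.

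**Theorem A.** *Let $q$ be absolutely continuous with a finite first moment, and suppose $V<\infty$. There is a Borel map $T$, unique $\mu\otimes q$-a.e., with the following properties.*

1. *The triple $(X,Z,T(X,Z))$ is admissible. Every maximizing sequence $(X,Z,Y_n)$ satisfies $Y_n\to T(X,Z)$ in $L^1$.*
2. *There is a $\mu$-full set $G$ such that each cell $I$ has an lsc convex function $v_I$ and a universally measurable map $a_I:I\cap G\to\mathbb R^d$ with*
$$T(x,z)=\nabla v_I(a_I(x)+z)\quad\text{for all }x\in I\cap G\text{ and }q\text{-a.e. }z.$$
3. *If $(\mu,\nu)$ is irreducible, then $(X,T(X,Z))$ is a $q$-Bass martingale.*

*If $|y||z|\le f(y)+g(z)$ for some $f\in L^1(\nu)$ and $g\in L^1(q)$, then $V<\infty$ holds automatically and $T$ gives the unique maximizer.*

**Corollary B.** *If $\int|y|\sqrt{\log(e+|y|)}\,d\nu<\infty$, then (MBB) has a finite value and an optimizer that is unique in law. The optimizer is a Bass martingale on each cell. It is a single Bass martingale if the pair is irreducible.*

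**Theorem C.** *Let $d\ge2$ and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. The following are equivalent.*

* (a) *Every irreducible pair with finite first moments and $\int\Phi(|y|)\,d\nu<\infty$ admits a Bass martingale.*
* (b) $\displaystyle\liminf_{r\to\infty}\frac{\Phi(r)}{r\sqrt{\log r}}>0$.

Thus the one-dimensional theorem of [AM] fails in every dimension $d\ge2$, and the existence theorem of [HJLOP] fails at $p=1$.

An infinite value does not by itself rule out a Bass martingale. Indeed, first moments suffice when $\mu$ stays away from infinity and from the boundary.

**Theorem D.** *Let $(\mu,\nu)$ be irreducible, with $\operatorname{supp}\mu$ a compact subset of $\operatorname{ri}\operatorname{co}\operatorname{supp}\nu$. Then a $q$-Bass martingale from $\mu$ to $\nu$ exists for every absolutely continuous $q$, with no moment assumption on $q$.*

The proof of Theorem A uses an idea from [BBST, ST]: normalize a dual optimizing sequence by affine functions and bound it on cells. The minimax step is related to the Bass functional of [BST]. No result of these papers is assumed. Standard facts of convex analysis are taken from [R].

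## 2. Two lemmas

We write $u^*$ for the convex conjugate of $u$.

Let $I$ be a nonempty relatively open convex set. Suppose finite convex functions $u_k$ on $\mathbb R^d$ converge locally uniformly on $I$ to a finite function. By their *limit on $I$* we mean the unique lsc convex function $u$ that agrees with this function on $I$ and is $+\infty$ off $\bar I$. Its values on $\bar I$ are its limits along segments issuing from $I$.

**Lemma 1.** *In this situation, let $z_k\to z$.*

* (a) *$u^*(z)\le\liminf_k u_k^*(z_k)$.*
* (b) *Suppose $u^*$ is differentiable at $z$, $y_k\in\bar I$, and $u_k(y_k)+u_k^*(z_k)-y_k\cdot z_k\to0$. Then $y_k\to\nabla u^*(z)$.*

*Proof.* Part (a) follows from $u^*(z)=\sup_{y\in I}(y\cdot z-u(y))$.

For (b), first note that
$$
w_k\in\bar I,\ w_k\to w\quad\Longrightarrow\quad u(w)\le\liminf u_k(w_k).\tag{1}
$$
Indeed, fix $y_0\in I$ and $0<t<1$. The points $(1-t)y_0+tw_k$ converge within $I$, so
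$$u((1-t)y_0+tw)\le(1-t)u(y_0)+t\liminf u_k(w_k).$$
Letting $t\uparrow1$ gives (1).

Put $F_k(y)=u_k(y)-y\cdot z_k$ and $F(y)=u(y)-y\cdot z$. The unique minimizer of $F$ is $\bar y=\nabla u^*(z)$, and $F_k(y_k)-\inf F_k\to0$.

Suppose $|y_k-\bar y|>\delta>0$ along a subsequence. By lower semicontinuity, the infimum $m$ of $F$ on the sphere $\{|y-\bar y|=\delta\}$ exceeds $F(\bar y)$. Choose $y_0\in I$ with $|y_0-\bar y|<\delta$ and $F(y_0)<m$. The segment $[y_0,y_k]$ meets the sphere at a point $w_k\in\bar I$, and convexity gives $\limsup F_k(w_k)\le F(y_0)$. By (1), any limit point $w$ of $(w_k)$ satisfies $F(w)<m$, a contradiction. ∎

**Lemma 2.** *If $(\mu,\nu)$ is irreducible, then $I(x)=\operatorname{ri}\operatorname{co}\operatorname{supp}\nu$ for $\mu$-a.e. $x$.*

*Proof.* Let $D$ be a rational open ball with $\nu(D)>0$, and put $N=\{x:\overline{I(x)}\cap D=\emptyset\}$. No martingale coupling charges $N\times D$, so $\mu(N)=0$. Hence $\operatorname{supp}\nu\subset\overline{I(x)}$ for a.e. $x$. Conversely, $\operatorname{supp}\hat\pi_x\subset\operatorname{supp}\nu$ for a.e. $x$. ∎

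## 3. Proofs of Theorem A and Corollary B

Translating $q$ changes the objective by a constant, so we assume $\mathbb EZ=0$.

### Step 1. A truncation that does not increase the value

We first construct Borel functions $\chi_k:\mathbb R^d\to[0,1]$, each equal to $1$ off a bounded set, with $\chi_k\to0$ pointwise and $\int\chi_k(z)z\,dq=0$.

Consider the vectors $\int\theta(z)z\,dq$, where $0\le\theta\le1$ has bounded support. They form a convex set whose support function at a unit vector $e$ is $\int(e\cdot z)^+dq>0$. This set therefore contains a simplex with $0$ in its interior. So, for some $\delta>0$, every vector of norm at most $\delta$ is obtained with $\theta$ supported in one fixed ball.

Put $e_k=\int_{|z|>k}z\,dq$, which tends to $0$. For large $k$, choose $\theta_k$ supported in that ball with $0\le\theta_k\le|e_k|/\delta$ and $\int\theta_k(z)z\,dq=-e_k$. After discarding finitely many indices, $\chi_k=\theta_k+\mathbf 1_{\{|z|>k\}}$ has the required properties.

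The variable $Z^k=(1-\chi_k(Z))Z$ is bounded and centered. We claim that
$$
\mathbb E[Y\cdot Z^k]\le V\quad\text{for every admissible triple.}\tag{2}
$$
This is clear if $\int\chi_k\,dq=0$. Otherwise let $Z'$ be an independent variable with law proportional to $\chi_kq$; it is centered. Using an independent coin, replace $Z$ by $Z'$ with probability $\chi_k(Z)$, and call the result $\tilde Z$.

Then $(X,\tilde Z,Y)$ is admissible, and $|Y||\tilde Z|\le|Y|(C_k+|Z'|)\in L^1$ for a constant $C_k$. Moreover $\mathbb E[Y\cdot\tilde Z]=\mathbb E[Y\cdot Z^k]$. This proves (2).

### Step 2. Approximate dual solutions

Let $\Pi$ be the compact convex set of couplings of $\operatorname{Law}(X,Z^k)$ with $\nu$. For $P\in\Pi$ and $a\in C_b(\mathbb R^d;\mathbb R^d)$ put
$$
L(P,a)=\mathbb E_P[Y\cdot Z^k+a(X)\cdot(Y-X)].
$$
This is affine and continuous in each variable. Continuity in $P$ holds because the marginals are fixed and integrable.

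We have $\inf_aL(P,a)=-\infty$ unless $\mathbb E_P[Y\mid X]=X$. In the latter case $P$ extends to an admissible triple. By (2) and Sion's minimax theorem, some $a_k$ satisfies $\sup_PL(P,a_k)<V+1/k$.

Every coupling of $\nu$ with the law of the bounded variable $a_k(X)+Z^k$ arises from some $P\in\Pi$. Kantorovich duality [V, Theorem 1.3] therefore gives a convex function $\psi_k$ with
$$
\int\psi_k\,d\nu+\mathbb E\,\psi_k^*(a_k(X)+Z^k)-\mathbb E[a_k(X)\cdot X]\le V+1/k.
$$
We may take $\psi_k$ finite and Lipschitz, by replacing it with the conjugate of the other dual potential restricted to the compact support of $a_k(X)+Z^k$.

For $x$ in a $\mu$-full set, define the finite convex functions
$$
u_k^x(y)=\psi_k(y)-a_k(x)\cdot y+\mathbb E\,\psi_k^*(a_k(x)+Z^k).
$$
They are jointly measurable in $(x,y)$ and satisfy:

* **(P1)** $u_k^x-u_k^{x'}$ is affine.
* **(P2)** $\mathbb E\,(u_k^x)^*(Z^k)\le0$.
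* **(P3)** $\int u_k^x(y)\,\pi(dx,dy)\le V+1/k$ for every $\pi\in\mathcal M(\mu,\nu)$.

Since $Z^k$ is centered, (P2) and Fenchel's inequality give $u_k^x\ge0$.

### Step 3. Compactness on cells

The map $(u,z)\mapsto u^*(z)$ is jointly convex. Hence (P1)–(P3) and the properties of $\chi_k$ persist if each pair $(u_k,\chi_k)$ is replaced by a finite convex combination of the pairs with indices $j\ge k$.

Any sequence of nonnegative random variables has such forward convex combinations that converge a.s. in $[0,\infty]$ [DS, Lemma A1.1]. Apply this to the functions $x\mapsto\int u_k^x\,d\hat\pi_x$. The limit is a.s. finite by (P3) and Fatou's lemma. So we may assume that
$$
\sup_k\int u_k^x\,d\hat\pi_x<\infty
$$
for all $x$ in a Borel $\mu$-full set $G$ on which (P1) and (P2) hold.

Fix $x\in G$. Consider the compactly supported probability measures with bounded density with respect to $\hat\pi_x$. Their barycenters form a convex subset of $\overline{I(x)}$ whose closure contains $\operatorname{supp}\hat\pi_x$. This convex set is thus dense in $\overline{I(x)}$, and so contains $I(x)$. Jensen's inequality and $u_k^x\ge0$ now give
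$$\sup_ku_k^x(y)<\infty\qquad\text{for each }y\in I(x).$$

By [R, Theorem 10.9], every subsequence of $(u_k^x)$ has a further subsequence with a limit $u$ on $I(x)$. We have the integrable lower bound
$$(u_k^x)^*(Z^k)\ge-|x||Z|-\sup_ju_j^x(x).$$
So Lemma 1(a), Fatou's lemma and (P2) give $\mathbb E\,u^*(Z)\le0$. In particular $u^*$ is finite $q$-a.e. Since $q$ is absolutely continuous,
$$
u^*\text{ is differentiable }q\text{-a.e., for every such limit }u.\tag{3}
$$

### Step 4. Convergence of maximizing sequences

For an admissible triple put
$$
\Delta_k(Y)=u_k^X(Y)+(u_k^X)^*(Z^k)-Y\cdot Z^k\ge0.
$$
By (P2) and (P3),
$$\mathbb E\Delta_k(Y)\le V+1/k-\mathbb E[Y\cdot Z^k].$$
If $Y\cdot Z\in L^1$, then $\mathbb E[Y\cdot Z^k]\to\mathbb E[Y\cdot Z]$ by dominated convergence.

Let $(X,Z,Y_n)$ and $(X,Z,Y_n')$ be two maximizing sequences. We can then choose $k(n)\uparrow\infty$ such that $\Delta_{k(n)}(Y_n)$ and $\Delta_{k(n)}(Y_n')$ tend to $0$ in $L^1$.

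We claim that $Y_n-Y_n'\to0$ in probability. By the subsequence criterion, we may assume that both gaps tend to $0$ a.s. For $\mu$-a.e. $x$, under the conditional law $\mathbb P_x=\mathbb P(\,\cdot\mid X=x)$:

* $Z$ has law $q$;
* all $Y_n$ and $Y_n'$ lie in $\overline{I(x)}$ a.s.;
* both gaps tend to $0$ a.s.

Fix such an $x\in G$. Along any subsequence on which $u^x_{k(n)}$ has a limit $u$ on $I(x)$, Lemma 1(b) and (3) give
$$
Y_n\to\nabla u^*(Z)\quad\text{and}\quad Y_n'\to\nabla u^*(Z)\qquad\mathbb P_x\text{-a.s.}\tag{4}
$$
Every subsequence contains one of this kind. Hence $Y_n-Y_n'\to0$ in $\mathbb P_x$-probability. Integrating over $x$ proves the claim.

Applying the claim to two subsequences of $(Y_n)$ shows that $(Y_n)$ is Cauchy in probability. All $Y_n$ have law $\nu$, so they converge in $L^1$ to some $Y^*$, and $(X,Z,Y^*)$ is admissible. By the claim, every other maximizing sequence has the same limit.

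Now fix a subsequence along which $Y_n\to Y^*$ and $\Delta_{k(n)}(Y_n)\to0$ a.s. By (4), $Y^*$ is a function of $Z$ under $\mathbb P_x$ for a.e. $x$. Thus $Y^*=T(X,Z)$, where $T$ is a Borel version of $\mathbb E[Y^*\mid X=x,Z=z]$. This proves assertion 1 and the uniqueness of $T$.

After removing a null set from $G$, (4) also gives, for every $x\in G$,
$$
T(x,\cdot)=\nabla u^*\quad q\text{-a.e., for every subsequential limit }u\text{ of }(u^x_{k(n)})\text{ on }I(x).\tag{5}
$$

### Step 5. One potential for each cell

Let $I$ be a cell that meets $G$, and fix $x_0\in I\cap G$. Choose a subsequence along which $u^{x_0}_{k(n)}$ has a limit $\psi_I$ on $I$, and put $v_I=\psi_I^*$.

Given $x\in I\cap G$, choose a further subsequence along which $u^x_{k(n)}$ has a limit $u$ on $I$. By (P1), $u-\psi_I$ is affine on $I$. Hence, for some $a\in\mathbb R^d$ and $c\in\mathbb R$,
$$u(y)=\psi_I(y)-a\cdot y+c\qquad\text{for all }y\in\mathbb R^d.$$
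Then $u^*(z)=v_I(a+z)-c$, and (5) gives $T(x,\cdot)=\nabla v_I(a+\cdot)$ $q$-a.e.

The set of pairs $(x,a)\in(I\cap G)\times\mathbb R^d$ with this last property is Borel. The Jankov–von Neumann theorem gives a universally measurable selection $a_I$. This proves assertion 2.

If the pair is irreducible, Lemma 2 gives a cell $I$ of full measure. Put $A=a_I(X)$. Then $X=\int\nabla v_I(A+z)\,q(dz)$ is a function of $A$, so $\mathbb E[Y^*\mid A]=X$. This proves assertion 3.

Finally, suppose $|y||z|\le f(y)+g(z)$ with $f\in L^1(\nu)$ and $g\in L^1(q)$. Then the products $Y\cdot Z$ are uniformly integrable over all admissible triples. Hence $V<\infty$ and $\mathbb E[Y^*\cdot Z]=V$. Uniqueness of the maximizer follows by applying assertion 1 to a constant sequence. ∎

### Proof of Corollary B

Take $q=\gamma$ and
$$
f(y)=2|y|\sqrt{\log(e+|y|)},\qquad g(z)=|z|e^{|z|^2/4}.
$$
Both functions are convex, $f\in L^1(\nu)$ and $g\in L^1(\gamma)$. Either $|z|\le2\sqrt{\log(e+|y|)}$ or $|y|\le e^{|z|^2/4}$, so $|y||z|\le f(y)+g(z)$. Thus Theorem A applies, including its last statement.

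Let $M$ be a competitor in (MBB). We may take $B_0=0$. Let $\tau_n\le1$ be the first time at which $|M_t-M_0|+|B_t|+\int_0^t|\sigma_s|^2ds$ reaches $n$, or $1$ if it does not. Itô's formula gives
$$\mathbb E\int_0^{\tau_n}\operatorname{tr}\sigma_t\,dt=\mathbb E[M_{\tau_n}\cdot B_{\tau_n}].$$
By Jensen's inequality,
$$|M_{\tau_n}||B_{\tau_n}|\le\mathbb E[f(M_1)+g(B_1)\mid\mathcal F_{\tau_n}],$$
and the right side is uniformly integrable. Therefore
$$
\mathbb E\int_0^1\operatorname{tr}\sigma_t\,dt=\mathbb E[M_1\cdot B_1]\le V.\tag{6}
$$

Conversely, take $X\sim\mu$ independent of $B$, and put $M_t^*=\mathbb E[T(X,B_1)\mid X,(B_s)_{s\le t}]$. By martingale representation, $M^*=X+\int\sigma\,dB$. Also $M_t^*=F(t,X,B_t)$, where
$$F(t,x,b)=\mathbb E\,T(x,b+B_1-B_t).$$
For $\mu$-a.e. $x$, the map $T(x,\cdot)$ is the $\gamma$-integrable gradient of a convex function. So, for $0<t<1$, $F$ is smooth in $(t,b)$ and monotone in $b$. Hence $\sigma_t=D_bF(t,X,B_t)$ has nonnegative trace. Thus $M^*$ is a competitor, and by (6) it attains $V$.

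By (6) and Theorem A, any optimizer satisfies $M_1=T(M_0,B_1)$. It therefore equals $F(t,M_0,B_t)$ at time $t$, which gives uniqueness in law. The Bass structure follows from assertions 2 and 3. ∎

## 4. Proof of Theorem C

Corollary B gives (b)⇒(a). Assume now that
$$\liminf_{r\to\infty}\frac{\Phi(r)}{r\sqrt{\log r}}=0.$$
We construct an irreducible pair with $\int\Phi(|y|)\,d\nu<\infty$ and no Bass martingale.

It suffices to do so for $d=2$. Indeed, suppose a pair on $\mathbb R^2\times\{0\}\subset\mathbb R^d$ has a Bass martingale. Then $\nabla v\in\mathbb R^2\times\{0\}$ Lebesgue-a.e. So $v$ depends only on the first two coordinates and gives a planar Bass martingale.

The construction uses a sequence of long, nearly horizontal segments. Every martingale coupling will send the $n$-th atom of $\mu$ almost entirely to the ends of the $n$-th segment. This forces $v^*$ to be nearly affine on that segment. Gaussian tail estimates then give incompatible upper and lower bounds on the slopes of $v^*$.

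### 4.1 Parameters

Put $K_n=2^{n+7}$, $\sigma_n=2/K_n$ and $R_0=m_0=1$. We choose $R_1,R_2,\dots$ inductively and set, for $n\ge1$,
$$
\lambda_{n-1}=2^{-n^3}\sqrt{\log R_n},\qquad g_n=\frac{\lambda_{n-1}R_n}{K_n},\qquad m_n=\frac{K_n^2}{g_n}=\frac{2^{n^3}K_n^3}{R_n\sqrt{\log R_n}}.
$$
We require
$$
\begin{gathered}
R_n\ge100K_{n-1}R_{n-1},\qquad K_nR_nm_n\le m_{n-1}/100,\\
\lambda_{n-1}\ge\lambda_{n-2}R_{n-1}\quad(n\ge2),\qquad m_n\Phi(2K_nR_n)\le2^{-n}.
\end{gathered}\tag{7}
$$
The first three conditions hold for all sufficiently large $R_n$. The last holds for arbitrarily large $R_n$, by the assumption on $\Phi$.

Finally put $r_n=g_n/\lambda_n$. By (7), $r_n\le1/K_n$ and $m_n\le1/R_n$.

### 4.2 Geometry

For $n\ge1$ define
$$
h_n(y)=y_2-\sigma_ny_1-R_n,\qquad p_n(s)=R_n\,(s,\,1+\sigma_ns).
$$
Thus $p_n$ parametrizes the line $\{h_n=0\}$. With $e_2=(0,1)$, put
$$
P_n^\pm=p_n(\pm10),\qquad U_n=p_n(0)-r_ne_2,\qquad W_n=p_n(K_n)+(K_n-1)r_ne_2.
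$$
The segment $[U_n,W_n]$ crosses $[P_n^-,P_n^+]$ at the point
$$
p_n(1)=(1-K_n^{-1})U_n+K_n^{-1}W_n.\tag{8}
$$

Let $S_0=\{0\}$, $S_n=\{P_n^+,P_n^-,U_n,W_n\}$ and $S=\bigcup_nS_n$. We write $S_{<n}$, $S_{>n}$ and $S_{\ge n}$ for the corresponding unions. Points of $S_n$ have norm at most $2K_nR_n$.

We have $h_k(p_n(s))=R_n(1+(\sigma_n-\sigma_k)s)-R_k$, and $\sigma_kK_n\ge4$ for $k<n$. Together with (7), this gives the following values of $h_k$.

| | $1\le k<n$ | $k=n$ | $k>n$ |
|---|---|---|---|
| $P_n^\pm$ | $>0$ | $0$ | $\le-1$ |
| $U_n$ | $>0$ | $-r_n$ | $\le-1$ |
| $W_n$ | $\le-R_n$ | $(K_n-1)r_n$ | $\le-1$ |

Also $h_k(0)\le-1$ for all $k$.

We will use that
$$
\text{the disc of radius }r_n\text{ about }P_n^+\text{ lies in }\operatorname{co}\{0,U_n,W_n\}.\tag{9}
$$
Indeed, the side $[0,U_n]$ is vertical and lies $10R_n$ to the left of $P_n^+$. The other two sides have slopes in $[0,1]$. The side $[U_n,W_n]$ passes $9r_n$ above $P_n^+$, and the side $[0,W_n]$ passes at least $R_n/2$ below it.

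Define affine functions $H_k$ and convex functions $\varphi_N,\varphi$ by
$$
H_0=0,\qquad H_k=\sum_{j=1}^k\lambda_jh_j,\qquad\varphi_N=\max_{0\le k\le N}H_k,\qquad\varphi=\sup_N\varphi_N.
$$
Each $\varphi_N$ is nonnegative and Lipschitz. The table gives four facts.

* **(F1)** $\varphi$ is finite on $S$, and $\varphi(0)=0$.
* **(F2)** $\varphi_N=H_{\min(n,N)}$ on $\operatorname{co}\{P_n^+,P_n^-,U_{n+1}\}$. This holds because, on that set, $h_j\ge0$ for $j\le n$ and $h_j\le0$ for $j>n$.
* **(F3)** For $n\ge2$, $H_n(W_n)\le(K_n-1)g_n-\lambda_{n-1}R_n=-g_n$. Consequently $\varphi(W_n)=0$.
* **(F4)** For $n\ge2$, $\varphi_n-H_n\ge g_n$ on $S_{<n}\cup\{U_n,W_n\}$. At $W_n$ this follows from (F3). At the other points, $\varphi_n-H_n\ge-\lambda_nh_n\ge\lambda_nr_n=g_n$.

### 4.3 The marginals

By (F1), we can choose a measure $\eta$ on $S$ that charges every point and satisfies $\int\varphi\,d\eta\le1$ and $\eta(S_n)\le m_n$ for $n\ge1$. The mass $\eta(\{0\})$ is fixed below. Put
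$$
\rho_0=\eta+\sum_{n\ge2}4m_n\delta_{W_n},\qquad
\rho_n=\frac{m_n}2\big(\delta_{P_n^+}+\delta_{P_n^-}\big)+4m_{n+1}\delta_{U_{n+1}}\quad(n\ge1),
$$
and $\nu=\sum_{n\ge0}\rho_n$.

For $n\ge1$ we have $\nu(S_n)\le10m_n$. So (7) gives $\int\Phi(|y|)\,d\nu<\infty$ and
$$
\int_{S_{>n}}(1+|y|)\,d\nu\le\sum_{k>n}30K_kR_km_k\le\frac{m_n}2\qquad(n\ge0).\tag{10}
$$
We can therefore choose $\eta(\{0\})\ge1/2$ so that $\nu$ is a probability measure. It has a finite first moment.

Let $\mu_n$ and $x_n$ be the mass and barycenter of $\rho_n$, and put $\mu=\sum_n\mu_n\delta_{x_n}$. Then $\sum_n\delta_{x_n}\otimes\rho_n\in\mathcal M(\mu,\nu)$.

We have $\mu_0\ge1/2$ and $|x_0|\le1$. For $n\ge1$,
$$
\mu_n\ge m_n,\qquad\sum_{k\ge n}\mu_k\le2m_n,\qquad x_n\in\{0\}\times[R_n,R_n+1].\tag{11}
$$
In particular the $x_n$ are distinct.

**The pair is irreducible.** The coupling above charges $(x_0,y)$ for every $y\in S$. Now fix $n\ge1$ and $y\in S$. The point $x_n$ is interior to $\operatorname{co}\{0,P_{n+1}^+,P_{n+1}^-\}$. So some finitely supported probability measure $p$ on $S$ has barycenter $x_n$ and charges $y$.

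The signed measure $\kappa=p-\rho_n/\mu_n$ has zero mass and zero mean. Replace $\rho_n$ by $\rho_n+\varepsilon\kappa$ and $\rho_0$ by $\rho_0-\varepsilon\kappa$. For small $\varepsilon>0$ both measures are nonnegative, because $\rho_0$ charges every point of $S$. The resulting martingale coupling charges $(x_n,y)$.

**Lemma 3.** *Every $\pi\in\mathcal M(\mu,\nu)$ satisfies $\pi_{x_n}(\{P_n^\pm\})\to1/2$.*

*Proof.* By (F2), (F3) and $\varphi_n\ge0$,
$$
\int\varphi_n\,d\nu-\int\varphi_n\,d\mu\le\int\varphi_n\,d\rho_0\le1.
$$
The left side equals $\sum_k\mu_k\big(\int\varphi_n\,d\pi_{x_k}-\varphi_n(x_k)\big)$, a sum of nonnegative terms. By (F2), $\varphi_n(x_n)=H_n(x_n)=\int H_n\,d\pi_{x_n}$. Hence
$$m_n\int(\varphi_n-H_n)\,d\pi_{x_n}\le1.$$
The integrand is nonnegative, so for $n\ge2$, (F4) gives
$$
\pi_{x_n}\big(S_{<n}\cup\{U_n,W_n\}\big)\le\frac1{m_ng_n}=K_n^{-2}.
$$
The integral of $|y|$ over this set is therefore at most $2R_n/K_n$.

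By (10), $\int_{S_{>n}}(1+|y|)\,d\pi_{x_n}\le1/2$, and $1+|y|\ge R_{n+1}$ on $S_{>n}$. So the part of $\pi_{x_n}$ off $\{P_n^+,P_n^-\}$ has mass $o(1)$ and first moment $o(R_n)$.

The first coordinates of $P_n^\pm$ are $\pm10R_n$, and that of the barycenter $x_n$ is $0$. The lemma follows. ∎

### 4.4 There is no Bass martingale

Suppose that $Y=\nabla v(A+Z)$ and $X=\mathbb E[Y\mid A]$ form a Bass martingale from $\mu$ to $\nu$. Since $A+Z$ has a positive density, $v$ is finite everywhere.

We first check that $A$ is a function of $X$. Suppose $\mathbb E\nabla v(a+Z)=\mathbb E\nabla v(a'+Z)$, with both integrals absolutely convergent and $e=a-a'\ne0$. Monotonicity of $\nabla v$ gives
$$e\cdot\nabla v(\cdot+e)=e\cdot\nabla v\quad\text{a.e.}$$
A monotone periodic function is constant, so $v$ is affine along some line parallel to $e$. Then $e\cdot y$ has the same value for all subgradients $y$ of $v$. This is impossible, since $S$ is not contained in a line.

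Thus $A=a_n$ on $\{X=x_n\}$ for some vectors $a_n$. For $\pi=\operatorname{Law}(X,Y)$ we get
$$\pi_{x_n}=\operatorname{Law}\big(\nabla v(a_n+Z)\big).$$

Since $\nu(\{0\})>0$, we may translate the argument of $v$ and add a constant so that $v(0)=0$ and $\nabla v(0)=0$. Then $\psi=v^*$ satisfies $\psi\ge0=\psi(0)$. Put
$$
s_n=\max_{0\le k\le n}|a_k|,\qquad t_n=\sqrt{2\log(1/m_n)}.
$$
Since $m_n\le1/R_n$,
$$
t_n\ge\sqrt{\log R_n}=2^{n^3}\lambda_{n-1}.\tag{12}
$$
In the plane, $\mathbb P(|Z|>t)=e^{-t^2/2}$. Consequently
$$
\pi_{x_k}(\{y\})>e^{-t^2/2}\quad\Longrightarrow\quad\text{some }b\in\partial\psi(y)\text{ satisfies }|b-a_k|\le t.\tag{13}
$$
All the following estimates are for sufficiently large $n$.

**An upper bound at $p_n(1)$.** Let $y\in\{U_n,W_n\}$. Then $\nu(\{y\})\ge4m_n$. By (11), some $k<n$ has $\pi_{x_k}(\{y\})\ge2m_n$. By (13), some $b\in\partial\psi(y)$ has $|b|\le s_{n-1}+t_n$. Since $\psi(0)=0$,
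$$
\psi(y)\le b\cdot y\le|y|\,(s_{n-1}+t_n)\qquad\text{for }y\in\{U_n,W_n\}.\tag{14}
$$
Now $|U_n|\le R_n$ and $|W_n|\le2K_nR_n$, so (8) and convexity give
$$
\psi(p_n(1))\le3R_n(s_{n-1}+t_n).\tag{15}
$$

**A lower bound at $p_n(1)$.** Let $y\in\{P_n^+,P_n^-\}$, and let $D$ be the unit disc centered at $\frac{t_n}2\frac y{|y|}$. Then
$$
\mathbb P(a_0+Z\in D)\ge\tfrac12\exp\Big(-\tfrac12\big(t_n/2+1+|a_0|\big)^2\Big).
$$
On the other hand, (10) and $\mu_0\ge1/2$ give
$$
\pi_{x_0}(S_{\ge n})\le21m_n=21e^{-t_n^2/2},
$$
which is smaller. So some $b\in D$ has $y':=\nabla v(b)\in S_{<n}$. Since $|y'|\le R_n/50$ and $|y|\ge10R_n$,
$$
\psi(y)\ge\psi(y')+b\cdot(y-y')\ge\Big(\frac{t_n}2-1\Big)10R_n-\Big(\frac{t_n}2+1\Big)\frac{R_n}{50}\ge\frac92R_nt_n.
$$

By Lemma 3 and (13) with $t=2$, there are $b^\pm\in\partial\psi(P_n^\pm)$ with $|b^\pm-a_n|\le2$. Write $p_n(1)=\theta P_n^++(1-\theta)P_n^-$. Averaging the two subgradient inequalities gives
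$$
\begin{aligned}
\psi(p_n(1))&\ge\theta\psi(P_n^+)+(1-\theta)\psi(P_n^-)-\theta(1-\theta)\,|b^+-b^-|\,|P_n^+-P_n^-|\\
&\ge\tfrac92R_nt_n-21R_n\ \ge\ 4R_nt_n.
\end{aligned}
$$
Comparing with (15), we obtain
$$
t_n\le3s_{n-1}.\tag{16}
$$

**An upper bound for $s_n$.** By (14) and (16), $\psi\le8K_nR_ns_{n-1}$ on $\operatorname{co}\{0,U_n,W_n\}$. By (9) and $\psi\ge0$, it follows that $r_n|b^+|\le8K_nR_ns_{n-1}$. Since $K_nR_n/r_n=K_n^2\lambda_n/\lambda_{n-1}$,
$$
|a_n|\le2+8K_n^2\,\frac{\lambda_n}{\lambda_{n-1}}\,s_{n-1}.
$$
We have $\lambda_n\ge\lambda_{n-1}$, and $s_{n-1}\to\infty$ by (16). Therefore
$$
\frac{s_n}{\lambda_n}\le9K_n^2\,\frac{s_{n-1}}{\lambda_{n-1}}\qquad\text{for all large }n.
$$
Iterating gives $s_{n-1}/\lambda_{n-1}\le2^{O(n^2)}$. But (12) and (16) give $s_{n-1}/\lambda_{n-1}\ge2^{n^3}/3$. This contradiction proves Theorem C. ∎

## 5. Proof of Theorem D

Translate so that $\mu$ and $\nu$ are centered. The orthogonal projection of $q$ onto the span of $\operatorname{supp}\nu$ is absolutely continuous there. A potential on this span extends to $\mathbb R^d$ by composition with the projection. So we may assume that $I=\operatorname{ri}\operatorname{co}\operatorname{supp}\nu$ is open. It contains $0$. Choose $\delta>0$ such that the closed $\delta$-neighbourhood $C$ of $\operatorname{supp}\mu$ lies in $I$.

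Let $q_n$ be $q$ conditioned on the ball of radius $n$, for large $n$. Since $q_n$ has bounded support, Theorem A gives $q_n$-Bass martingales
$$Y_n=\nabla v_n(A_n+Z_n),\qquad X_n=\mathbb E[Y_n\mid A_n].$$
The function $\psi_n=v_n^*$ is finite $\nu$-a.e., and hence on $I$. Subtracting an affine function from $\psi_n$ only translates $A_n$, so we may assume $\psi_n\ge0=\psi_n(0)$. Put
$$
c_n=\max\big(1,\max_C\psi_n\big),\qquad\phi_n=\frac{\psi_n}{c_n},\qquad\tilde A_n=\frac{A_n}{c_n},\qquad\xi_n=\tilde A_n+\frac{Z_n}{c_n}.
$$
Then $\xi_n\in\partial\phi_n(Y_n)$. Testing the subgradient inequality at the points $X_n+\delta e\in C$, with $|e|=1$, gives
$$
\xi_n\cdot(Y_n-X_n)\ge\delta|\xi_n|-1.\tag{17}
$$

**The sequence $(\tilde A_n)$ is tight.** Otherwise, along a subsequence, there are $N_n\to\infty$ such that the events $E_n=\{|\tilde A_n|>N_n\}$ have probabilities bounded away from $0$.

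Let $j(s)=s/(1+|s|)$. Since $(Z_n/c_n)$ is tight, $\mathbf 1_{E_n}|j(\xi_n)-j(\tilde A_n)|\to0$ in probability. The variables $Y_n-X_n$ are uniformly integrable. Hence, by (17),
$$
\begin{aligned}
0&=\mathbb E\big[\mathbf 1_{E_n}\,j(\tilde A_n)\cdot(Y_n-X_n)\big]\\
&=\mathbb E\big[\mathbf 1_{E_n}\,j(\xi_n)\cdot(Y_n-X_n)\big]+o(1)\ \ge\ \delta\,\mathbb P(E_n)+o(1).
\end{aligned}
$$
This is a contradiction.

**Passing to the limit.** Along a subsequence:

* $c_n\to c\in[1,\infty]$;
* $(X_n,\tilde A_n,Z_n,Y_n)$ converges in law to some $(X,A,Z,Y)$;
* $\phi_n$ epi-converges to an lsc convex function $\phi\ge0$ with $\phi(0)=0$ [RW, Theorem 7.6].

Then $Z\sim q$ is independent of $(X,A)$, and $\mathbb E[Y\mid X,A]=X$ by uniform integrability.

Under epi-convergence of convex functions, limits of subgradients at converging points are subgradients of the limit [RW, Theorem 12.35]. With Skorokhod's representation this gives
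$$
A+Z/c\in\partial\phi(Y)\quad\text{a.s.},\tag{18}
$$
where $Z/\infty=0$. So $\phi$ is finite $\nu$-a.e., and hence on $I$. It follows that $\phi_n\to\phi$ locally uniformly on $I$ [RW, Theorem 7.17].

**The constant $c$ is finite.** Suppose $c=\infty$, so that $\max_C\phi=1$. By (18), $Y$ lies in the closed convex set $\partial\phi^*(A)$. Hence so does $X=\mathbb E[Y\mid X,A]$. Thus $A$ is a subgradient of $\phi$ at both $X$ and $Y$.

Let $L$ bound the norms of the subgradients of $\phi$ on $C$, so that $|A|\le L$. Put
$$
\tilde\phi(y)=\sup_{|s|\le L}\big(s\cdot y-\phi^*(s)\big).
$$
This function is convex, Lipschitz and nonnegative. It agrees with $\phi$ on $C\cup\{0\}$, and $\tilde\phi(Y)-\tilde\phi(X)=A\cdot(Y-X)$ a.s. Hence $\int\tilde\phi\,d\nu=\int\tilde\phi\,d\mu$.

Jensen's inequality for $\tilde\phi$ under $\hat\pi_x$ is therefore an equality for a.e. $x$. So $\tilde\phi$ is affine on $I(x)$, which equals $I$ by Lemma 2. A nonnegative affine function on $I$ that vanishes at the interior point $0$ vanishes identically. This contradicts $\max_C\phi=1$.

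Thus $c<\infty$. With $v=(c\phi)^*$, (18) reads $Y\in\partial v(cA+Z)$. The law of $cA+Z$ is absolutely continuous, so $Y=\nabla v(cA+Z)$ a.s. Finally, $X=\int\nabla v(cA+z)\,q(dz)$ is a function of $A$, so $X=\mathbb E[Y\mid cA]$. ∎
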